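\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Df}{Df}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:rank}}
\newtheorem*{introB}{Theorem \ref{thm:odd}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
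\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{\overline{k}}

\title[Conic bundles and exact Mordell--Weil groups]{Conic bundles and exact Mordell--Weil groups of elliptic and hyperelliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic different from $2$ and $J$ the Jacobian of a nonconstant curve $y^2=f(x,T)$ over $k(T)$, with $\deg_T f\le 2$. We prove that the rank of $J(k(T))$ is the number of closed points of the $x$-line at which $f$ becomes a nonzero square, minus the number of such points of the $T$-line. For cubic $f$, this replaces the bounds of Zingali Meira by an equality. We then determine the group itself, with generators, relations and height pairing.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic different from $2$ and an integer $g\ge1$. Let $\cC$ be the smooth projective curve of genus $g$ over $k(T)$ with equation
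\begin{equation}\label{eq1}
y^2=f(x,T)=a_d(T)x^d+\dots+a_1(T)x+a_0(T),
\end{equation}
where the $a_i\in k[T]$ have degree at most $2$, and $f$ is separable in $x$ of degree $d\in\{2g+1,2g+2\}$. We write $J$ for the Jacobian of $\cC$ and $r_k$ for the rank of $J(k(T))$. Collecting powers of $T$ turns Equation \ref{eq1} into a conic $\cQ$ over $k(x)$:
\begin{equation}\label{eq2}
y^2=A(x)T^2+B(x)T+C(x).
\end{equation}
We assume that $\Delta=B^2-4AC$ is nonzero. This excludes only the constant curves $y^2=(\alpha T+\beta)^2c(x)$.

Let $\delta_k$ be the number of closed points $\theta$ of the projective $x$-line such that $f(\theta,T)$ is a nonzero square in $k(\theta)[T]$. Here $f(\infty,T)$ is the coefficient of $x^{2g+2}$. If $d$ is odd, then $\cC$ has a single point $O$ at infinity, and each $\theta\ne\infty$ for which $f(\theta,T)$ is a square, possibly zero, gives a point
\begin{equation}\label{eq:points}
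P_\theta=\operatorname{Tr}_{k(\theta)/k}\Bigl[\bigl(\theta,\sqrt{f(\theta,T)}\bigr)-O\Bigr]\in J(k(T)).
\end{equation}

For $d=3$ and $k$ a number field, Zingali Meira \cite{ZM} introduced the \emph{defect} $\Df=\delta_{\kb}-r_{\kb}$ and proved that
\begin{equation}\label{eq:bounds}
\delta_k\ge r_k\ge\delta_k-\Df.
\end{equation}
These bounds leave the rank undecided when $\Df>0$. They also leave open whether the points $P_\theta$ generate the group.

\subsection{Our contribution}

We settle both questions, in every genus and over every field of characteristic different from $2$. The term missing from (\ref{eq:bounds}) is obtained by exchanging the two variables in the definition of $\delta_k$. With the convention $f(x,\infty)=A(x)$, we put
\[
\Df_k=\#\{\text{closed points }t\in\PP^1_k:\ f(x,t)\text{ is a nonzero square in }k(t)[x]\}.
\]

\begin{introA}
For every curve given by Equation \ref{eq1}, we have $r_k=\delta_k-\Df_k$. Moreover, $\Df_k\le\Df_{\kb}=\Df$.
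\end{introA}

When $d$ is odd, only the two zeros of $a_d$ on $\PP^1$ have to be tested. Through the case $d=4$, the theorem covers every rational elliptic surface with a conic bundle over a number field. It follows from an identity between two ranks which holds for any degree in $T$ (Theorem \ref{thm:recip}). If $\deg_Tf\ge3$, that identity gives a lower bound for $r_k$, but not a closed formula.

Our second result describes the whole group. For odd $d$ it can be summarized as follows.

\begin{introB}
Let $d$ be odd. The relations between the $P_\theta$ are generated by $2P_\theta=0$, for the $\theta$ with $f(\theta,T)=0$, and by at most two further explicit relations. The $P_\theta$ generate $J(k(T))$, except when $\cQ$ has a $k(x)$-point and no $f(x,t)$ with $t\in\PP^1(k)$ is a square, zero included. In that case they generate a subgroup of index $2$, and the missing generator is a half of $\sum_\theta\ord_\theta(\Delta)P_\theta$.
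\end{introB}

Proposition \ref{prop:soluble} decides whether $\cQ$ has a point. Thus $J(k(T))$, torsion included, is determined by factoring polynomials and testing for squares. Theorem \ref{thm:pic} and Corollary \ref{cor:J} treat arbitrary $d$, and Theorem \ref{thm:height} gives the height pairing in closed form.

As in \cite{ZM}, we compare the fibration over the $T$-line with the conic bundle over the $x$-line. However, we work over $k$ and on the singular double cover of $\PP^1\times\PP^1$ defined by $f$. On this surface the two fibrations play symmetric roles and each fiber has at most two components, so no classification of singular fibers is needed.

\subsection{Organization of the paper}

Section \ref{sec:survey} reviews earlier work, and Section \ref{sec:prelim} collects the standard facts that we use. Section \ref{sec:rank} proves the rank formula. In Section \ref{sec:group} we compute the relations coming from divisors on $\cQ$, and deduce the group and its height pairing. Section \ref{sec:comp} applies these results to explicit families and gives the optimal bound for the torsion in odd degree.

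\section{Survey of related results}\label{sec:survey}

Nagao's conjecture expresses the rank as an average of traces of Frobenius. Rosen and Silverman \cite{RS} proved it for rational elliptic surfaces, and Arms, Lozano-Robledo and Miller \cite{ALM} used it to construct curves with $d=3$ and $r_\QQ=6$.

By the same method, Battistoni, Bettin and Delaunay \cite[Theorem 1]{BBD} computed $r_\QQ$ when $d=3$ and $a_3=1$. Their formula subtracts $1$ when $A$ is a nonzero square, and this term is a special case of $\Df_k$. Sadek \cite{Sadek} obtained bounds for $r_\QQ$ when $a_3$ is an irreducible quadratic and the fiber at infinity is smooth. The result closest to ours is the following.

\begin{thm}[Zingali Meira]
Let $k$ be a number field and $d=3$. Then the bounds (\ref{eq:bounds}) hold, $\Df\le2$, and the points $P_\theta$ formed over $\kb$ generate a subgroup of finite index in $J(\kb(T))$.
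\end{thm}

\begin{proof}
See \cite[Theorems 5.16 and 6.1, Corollary 5.10]{ZM}.
\end{proof}

That paper also finds $r_k$ for two families with $\Df=1$. In higher genus, particular families over $\QQ$ were studied by Hammonds, Kim, Logsdon, Lozano-Robledo and Miller \cite{HKLLM}. Chen, Im, Miller and Pradhan \cite{CIMP} construct families of each rank $5\le r\le4g+2$ for odd $d$, and of each rank $6\le r\le4g+4$ for even $d$.

Over an algebraically closed field, Oguiso and Shioda \cite{OS} classified the Mordell--Weil groups of rational elliptic surfaces by their reducible fibers. Saito and Sakakibara \cite{SS} proved the bound $4g+4$ for fibrations of genus $g\ge2$ on complex rational surfaces, and described the lattices of maximal rank.

In genus one, the double cover that we use appears in the work of Koll\'ar and Mella \cite{KM}. Finding a rank by counting divisor classes in two ways is the classical argument of Shioda and Tate; see also \cite{Ulmer} and \cite[Section 4.2]{ZM}. Our proofs do not depend on the results of this section.

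\section{Preliminaries}\label{sec:prelim}

The rank of an abelian group $M$ means $\dim_\QQ(M\otimes\QQ)$.

\subsection{Jacobians and heights}

\begin{prop}\label{prop:picJ}
Let $\Gamma$ be a smooth, projective, geometrically integral curve over a field $K$, with Jacobian $J_\Gamma$. Then $\Pic^0(\Gamma)\subset J_\Gamma(K)$, and the quotient embeds in the kernel of $\Br K\to\Br K(\Gamma)$. This kernel is killed by the degree of every divisor on $\Gamma$. In particular, $\rank\Pic(\Gamma)=1+\rank J_\Gamma(K)$.
\end{prop}

\begin{proof}
See \cite[Section 8.1, Proposition 4]{BLR} for the first statement. The second follows from $\Br\Gamma\subset\Br K(\Gamma)$ by restriction and corestriction at closed points.
\end{proof}

We normalize the height pairing on $J(\kb(T))$ as Shioda does \cite{Shioda}. Given two classes of degree $0$, extend them to $\QQ$-divisors on a smooth projective model over the $T$-line, orthogonal to all fiber components. The pairing is minus the intersection number of the extensions.

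The same recipe works on a normal projective model with Mumford's intersection product \cite{Mumford}. Indeed, that product is defined by pulling divisors back to a resolution, orthogonally to the exceptional curves.

\subsection{Conics}

\begin{prop}\label{prop:conics}
Let $\Gamma$ be the conic $y^2=\alpha T^2+\beta S^2$ over a field $K$ of characteristic different from $2$, with $\alpha\beta\ne0$.
\begin{itemize}
\item[i)] The degree embeds $\Pic(\Gamma)$ in $\ZZ$. The image is $\ZZ$ if $\Gamma(K)\ne\emptyset$, and $2\ZZ$ otherwise. Every effective divisor of degree $2m$ is cut out by a form of degree $m$.
\item[ii)] The quaternion class $(\alpha,\beta)\in\Br K$ vanishes over $K(\Gamma)$. It is zero if and only if $\Gamma(K)\ne\emptyset$.
\item[iii)] Let $K=k(x)$. Then $(\alpha,\beta)$ comes from $\Br k$ if and only if its residue at each closed point $\theta\ne\infty$ is a square in $k(\theta)$. The residue is the value at $\theta$ of $(-1)^{ij}\alpha^j\beta^{-i}$, where $i=\ord_\theta\alpha$ and $j=\ord_\theta\beta$.
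\end{itemize}
\end{prop}

\begin{proof}
Item (i) follows from Riemann--Roch. See \cite[Section 1.3]{GS} for (ii). Item (iii) is Faddeev's exact sequence; see \cite[Sections 6.9 and 7.5]{GS}.
\end{proof}

\subsection{Double covers of $\PP^1\times\PP^1$}\label{sub:covers}

We use coordinates $(X:Z)$ on the $x$-line and $(T:S)$ on the $T$-line. Let $F$ be a squarefree form over $k$ of bidegree $(2a,2b)$, with $a,b\ge1$. Let $Y$ be the double cover $y^2=F$ and $\iota$ its involution. We denote the projections of $Y$ to the $T$-line and to the $x$-line by $\pi$ and $\varphi$.

We assume that $F$ has nonzero discriminant with respect to each pair of variables, which is automatic in characteristic $0$. The generic fibers $\cC$ of $\pi$ and $\cQ$ of $\varphi$ are then smooth and geometrically integral, of genus $a-1$ and $b-1$.

Homogenizing Equation \ref{eq1} to bidegree $(2g+2,2)$ gives such a form: both discriminants are nonzero by hypothesis, and this rules out repeated factors. In this case we also regard $A,B,C$ as forms of degree $2g+2$, and $\Delta$ as a form of degree $4g+4$.

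\begin{dfn}
Let $\xi$ be a closed point of either line, and $F_\xi$ the binary form over $k(\xi)$ obtained by specializing $F$. We call $\xi$ \emph{split} if $F_\xi$ is a nonzero square, \emph{ramified} if $F_\xi=0$, and \emph{inert} otherwise. The numbers of split points on the $x$-line and on the $T$-line are denoted by $\delta_k$ and $\Df_k$.
\end{dfn}

\begin{lemma}\label{lem:fibers}
The surface $Y$ is normal. The fiber over $\xi$ is a prime divisor if $\xi$ is inert, a sum $L+\iota L$ of two distinct prime divisors if $\xi$ is split, and a double prime divisor $2L$ if $\xi$ is ramified. In the last two cases $L$ has degree $\deg\xi$ over the other line. All but finitely many $\xi$ are inert.
\end{lemma}

\begin{proof}
Let $\cO$ be the local ring of $\PP^1\times\PP^1$ at a prime divisor. Since $F$ has valuation $0$ or $1$, the ring $\cO[y]/(y^2-F)$ is \'etale or Eisenstein over $\cO$, hence regular. As $Y$ is locally a hypersurface, it is normal. The fiber is read off from the factorization of $y^2-F_\xi$, and $L$ is given by $y=\sqrt{F_\xi}$. Finally, a point which is not inert is a zero of one of the two discriminants.
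\end{proof}

\section{The two fibrations of a double cover}\label{sec:rank}

\subsection{Vertical classes}

\begin{notation}\label{not}
Let $\Theta$ and $\cT$ be the sets of non-inert points of the $x$-line and of the $T$-line. For each $\theta\in\Theta$ we choose a component $L_\theta$ of $\varphi^*\theta$, and for each $t\in\cT$ a component $E_t$ of $\pi^*t$.

In the Weil divisor class group $\Cl(Y)$, let $G$ and $\Phi$ be the classes of the fibers of $\varphi$ and $\pi$ over rational points. Let $V$ and $W$ be the subgroups generated by all fiber components of $\varphi$ and of $\pi$, respectively. We identify closed points of $\cC$ and $\cQ$ with their closures in $Y$.
\end{notation}

\begin{lemma}\label{lem:vertical}
Restriction gives $\Cl(Y)/V\cong\Pic(\cQ)$. The group $V$ has generators $G$ and $L_\theta$, for $\theta\in\Theta$, with defining relations
\[
2L_\theta=(\deg\theta)G\qquad(\theta\text{ ramified}).
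\]
In particular, $\rank V=1+\delta_k$. Symmetrically, $\Cl(Y)/W\cong\Pic(\cC)$, the group $W$ has the analogous presentation on $\Phi$ and the $E_t$, and $\rank W=1+\Df_k$.
\end{lemma}

\begin{proof}
The prime divisors of $Y$ not contained in a fiber of $\varphi$ are the closed points of $\cQ$, and $Y$ and $\cQ$ have the same function field. This gives the isomorphism.

Suppose that the divisor of a function is supported on fibers of $\varphi$. Then the function has no zeros or poles on $\cQ$, so it lies in $k(x)^\times$. Hence $V$ is generated by $G$ and the fiber components, subject only to $\varphi^*\theta=(\deg\theta)G$ for all closed points $\theta$. By Lemma \ref{lem:fibers}, this relation eliminates the only component when $\theta$ is inert, and eliminates $\iota L_\theta$ when $\theta$ is split. The stated presentation remains. The proof for $\pi$ is the same.
\end{proof}

\subsection{Mordell--Weil ranks}

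\begin{thm}\label{thm:recip}
Let $F$ be as in Section \ref{sub:covers}, of any bidegree, and let $J$ and $J'$ be the Jacobians of $\cC$ and $\cQ$. Then, infinite ranks being allowed,
\[
\rank J(k(T))+\Df_k=\rank J'(k(x))+\delta_k.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:vertical} and Proposition \ref{prop:picJ}, adding $2$ to either side gives the rank of $\Cl(Y)$.
\end{proof}

From now on, $F$ is the homogenization of Equation \ref{eq1}.

\begin{thm}\label{thm:rank}
For every curve given by Equation \ref{eq1}, we have $r_k=\delta_k-\Df_k$. Moreover, $\Df_k\le\Df_{\kb}=\Df$.
\end{thm}

\begin{proof}
The curve $\cQ$ is a conic, so $J'=0$ in Theorem \ref{thm:recip}. Applying the formula over $\kb$ gives $\Df_{\kb}=\delta_{\kb}-r_{\kb}$. The inequality holds because a geometric point above a split point is split.
\end{proof}

\begin{lemma}\label{lem:two}
If $d$ is odd, every $t\in\cT$ is a zero of $a_d$, regarded as a binary quadratic form. In particular, $\sum_{t\in\cT}\deg t\le2$.
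\end{lemma}

\begin{proof}
A square in $k(t)[x]$ cannot have odd degree $d$.
\end{proof}

\begin{remark}
Consider a relatively minimal rational elliptic surface over a number field $k$, with any conic bundle over $\PP^1_k$. Its elliptic fibers are anticanonical, so they meet the conics twice. Its function field is therefore a quadratic extension of $k(x,T)$, and is the function field of a cover $y^2=F$ as in Section \ref{sub:covers}. The genera of the fibers force $F$ to have bidegree $(4,2)$. Hence our results apply to all the surfaces considered in \cite[Section 4]{ZM}.
\end{remark}

\section{The Mordell--Weil group via the conic bundle}\label{sec:group}

We write $n_\theta=\ord_\theta\Delta$, and view $\cQ$ as a plane conic with coordinates $(T:S:y)$.

\subsection{Relations from divisors on the conic}

\begin{dfn}
For a divisor $D$ of even degree $2m$ on $\cQ$, we put $\lambda(D)=m\Phi-D\in\Cl(Y)$.
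\end{dfn}

The map $\lambda$ is additive. It takes values in $V$, because $\lambda(D)$ has degree $0$ on $\cQ$.

We now compute it. Let $D$ be effective of degree $2m>0$. By Proposition \ref{prop:conics}, it is cut out by a form of degree $m$ over $k(x)$. Using $y^2=F$ and clearing denominators, we write this form as
\[
\psi=uy-v,
\]
where $u$ and $v$ have bidegrees $(e-g-1,m-1)$ and $(e,m)$ for some $e$, and have no nonconstant common factor in $k[X,Z]$. Let $c\in k[X,Z]$ be the greatest common divisor of the coefficients of $v^2-u^2F$, seen as a form in $T,S$.

\begin{prop}\label{prop:lambda}
Every zero $\theta$ of $c$ belongs to $\Theta$, and $\psi$ vanishes on exactly one component $L_\theta^\psi$ of the fiber over $\theta$. We have
\[
\lambda(D)=\sum_{c(\theta)=0}\ord_\theta(c)\,L^\psi_\theta-eG.
\]
\end{prop}

\begin{proof}
The divisor of $\psi$ on $Y$ has class $eG+m\Phi$. It is the sum of $D$ and of fiber components of $\varphi$, so it suffices to find the multiplicities of the latter.

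Let $\cO$ be the local ring of $\PP^1\times\PP^1$ at $\{\theta\}\times\PP^1$. By the choice of $u$ and $v$, the element $\psi$ of the normal ring $\cO\oplus\cO y$ is not divisible by a uniformizer of $\cO$. Therefore its divisor does not contain the whole of $\varphi^*\theta$. By Lemma \ref{lem:fibers}, it contains no component if $\theta$ is inert, and at most one otherwise. Such a component has residue degree $1$ over $\cO$. Thus in all cases the multiplicity, possibly zero, equals the valuation of the norm $v^2-u^2F$ of $\psi$. This valuation is $\ord_\theta c$.
\end{proof}

The main case is that of a tangent line. Let $R=(p:q:w)\in\cQ(k(x))$, where $p,q,w$ are forms in $X,Z$ and $p,q$ are coprime of the same degree. Put $h=\gcd(w,\,2Ap+Bq,\,Bp+2Cq)$. For $D=2R$ we obtain
\begin{equation}\label{eq:tangent}
\psi=\frac{2wy-(2Ap+Bq)T-(Bp+2Cq)S}{h},\qquad c=\frac{\Delta}{h^2}.
\end{equation}
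Indeed, $w^2=Ap^2+Bpq+Cq^2$, and hence
\[
\bigl((2Ap+Bq)T+(Bp+2Cq)S\bigr)^2-4w^2F=\Delta\cdot(qT-pS)^2.
\]

\subsection{Generators and relations}

If $\cT$ has points of odd degree, we fix one of them and call it $t_0$. For $t\in\cT$ we define an effective divisor of even degree on $\cQ$ by
\[
D_t=\begin{cases}E_t&\text{if $\deg t$ is even,}\\ E_t+E_{t_0}&\text{if $\deg t$ is odd.}\end{cases}
\]
Let $M=V/\langle\lambda(D_t):t\in\cT\rangle$. Lemma \ref{lem:vertical} and Proposition \ref{prop:lambda} give an explicit finite presentation of $M$.

\begin{thm}\label{thm:pic}
Restriction to $\cC$ embeds $M$ in $\Pic(\cC)$.
\begin{itemize}
\item[i)] If $\cQ(k(x))=\emptyset$, or if $\cT$ has a point of odd degree, then $\Pic(\cC)=M$.
\item[ii)] Otherwise $M$ has index $2$, and for any $R\in\cQ(k(x))$ we have
\[
\Pic(\cC)\cong(M\oplus\ZZ R)/\langle 2R+\lambda(2R)\rangle.
\]
\end{itemize}
\end{thm}

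\begin{proof}
By Lemma \ref{lem:vertical} there is an exact sequence
\[
0\to V\cap W\to V\to\Pic(\cC)\to\Cl(Y)/(V+W)\to0.
\]
By Proposition \ref{prop:conics}, $V$ consists of the classes of degree $0$ on $\cQ$. Every element of $W$ can be written as $m\Phi-\sum b_tE_t$. It lies in $V$ exactly when $\sum b_t\deg t=2m$, and it then equals $\lambda(\sum b_tE_t)$. The combinations of the $E_t$ of even degree are generated by the $D_t$. Therefore $V\cap W=\langle\lambda(D_t)\rangle$, which proves the embedding.

The degree on $\cQ$ identifies $\Cl(Y)/V$ with $\ZZ$ if $\cQ$ has a rational point, and with $2\ZZ$ if it has none. The image of $W$ is generated by $2$ and the numbers $\deg t$, for $t\in\cT$. Hence $\Cl(Y)/(V+W)$ is trivial in case (i). In case (ii) it has order $2$ and is generated by $R$.

In case (ii), the class $2R+\lambda(2R)=\Phi$ is trivial on $\cC$, so the displayed quotient maps onto $\Pic(\cC)$. Each of its elements is represented by $\mu$ or $\mu+R$, with $\mu\in M$. Since $M$ embeds and $R$ is not in its image, the map is injective.
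\end{proof}

On $\cC$, the classes $G$ and $L_\theta$ have degrees $2$ and $\deg\theta$. The theorem therefore also describes $\Pic^0(\cC)$.

\begin{corollary}\label{cor:J}
If $\cC$ has a divisor of odd degree, then $J(k(T))$ is the part of degree $0$ of the group in Theorem \ref{thm:pic}. This always applies over a separable closure $k^s$.

In general, $J(k(T))$ is the subgroup of $J(k^s(T))$ fixed by $\Gal(k^s/k)$, and is finitely generated. An automorphism $\sigma$ acts on the presentation by fixing $G$, permuting the components $L_\theta$ and $\iota L_\theta=(\deg\theta)G-L_\theta$, and sending $R$ to $R+\lambda(2R)-\lambda(R+\sigma R)$.
\end{corollary}

\begin{proof}
Since $G$ has degree $2$, the first statement follows from Proposition \ref{prop:picJ}. Over $k^s$, choose a zero $\theta$ of the form $\Delta$. Its residue field is purely inseparable over $k^s$, so it has odd degree and all its elements are squares. Thus $\theta\in\Theta$, and $L_\theta$ has odd degree. The formula for $\sigma R$ follows from the definition of $\lambda$.
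\end{proof}

\subsection{Equations of odd degree}

Let $d=2g+1$. Then $\theta=\infty$ is ramified, with $L_\infty=O$ and $G=2O$. For $\theta\in\Theta_0=\Theta\setminus\{\infty\}$, the point (\ref{eq:points}) is the class of $L_\theta-(\deg\theta)O$. The component $\iota L_\theta$ gives $-P_\theta$. We write $P^\psi_\theta\in\{\pm P_\theta\}$ for the point given by $L_\theta^\psi$.

\begin{thm}\label{thm:odd}
Let $d$ be odd. All relations between the points $P_\theta$, for $\theta\in\Theta_0$, are generated by the following ones.
\begin{itemize}
\item[1.] If $\theta$ is ramified, then $2P_\theta=0$.
\item[2.] If $\cT$ has a rational point, move one such point to $T=\infty$, so that $A=w^2$. With $h=\gcd(w,B)$ and $\psi=(2wy-2AT-B)/h$,
\[
\sum_\theta\ord_\theta(\Delta/h^2)\,P_\theta^\psi=0.
\]
\item[3.] If $\sum_{t\in\cT}\deg t=2$, then $f=\ell(x,T)^2+a_d(T)c(x)$ for polynomials $\ell,c$ over $k$ with $\deg_T\ell\le1$. With $\psi=y-\ell$,
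\[
\sum_\theta\ord_\theta(c)\,P_\theta^\psi=0.
\]
\end{itemize}
If $\cQ(k(x))=\emptyset$ or $\cT$ has a rational point, then the $P_\theta$ generate $J(k(T))$. Otherwise they generate a subgroup of index $2$, and $J(k(T))$ is obtained by adjoining one generator $R'$ with the single relation
\[
2R'=\sum_{\theta\in\Theta_0}n_\theta P_\theta.
\]
\end{thm}

\begin{proof}
We have $J(k(T))\cong\Pic(\cC)/\ZZ O$. By Lemma \ref{lem:vertical}, the group $V_0=V/\ZZ O$ is generated by the $P_\theta$ subject to the relations in item 1. We apply Theorem \ref{thm:pic}. By Lemma \ref{lem:two}, the points of odd degree in $\cT$ are rational, and there are at most two divisors $D_t$.

The first is $2E_{t_0}$, which occurs when $\cT$ has a rational point. Equation \ref{eq:tangent} with $(p,q)=(1,0)$ gives item 2.

The second is $\sum_{t\in\cT}E_t$, which occurs when $\cT$ has total degree $2$. In that case $\cT$ is the zero scheme of $a_d$. By linear interpolation there is a form $\ell$ of bidegree $(g+1,1)$ which agrees with $y$ on each $E_t$. Then $a_d$ divides $F-\ell^2$, and $y-\ell$ cuts out $\sum E_t$ on $\cQ$. Proposition \ref{prop:lambda} gives item 3.

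Finally, in case (ii) of Theorem \ref{thm:pic}, Equation \ref{eq:tangent} shows that $-\lambda(2R)\equiv\sum n_\theta P_\theta$ modulo $2V_0$. We obtain $R'$ by adding a suitable element of $V_0$ to $R$.
\end{proof}

It remains to decide when the conic has a point. For each $\theta\ne\infty$, let $\alpha_\theta$ be one of the polynomials $A$, $C$, $A+B+C$ having the least order at $\theta$. Since $F$ is squarefree, this order is $1$ if $\theta$ is ramified, and $0$ otherwise.

\begin{prop}\label{prop:soluble}
Let $d$ be odd. Then $\cQ(k(x))\ne\emptyset$ if and only if the following hold for all $\theta\ne\infty$.
\begin{itemize}
\item[i)] If $\theta$ is inert, then $n_\theta$ is even.
\item[ii)] If $\theta$ is ramified, then the value of $\Delta/(-\alpha_\theta)^{n_\theta}$ at $\theta$ is a square in $k(\theta)$.
\end{itemize}
\end{prop}

\begin{proof}
The binary form $AT^2+BTS+CS^2$ represents $\alpha_\theta$. Completing the square shows that the class of $\cQ$ is $(\alpha_\theta,-\alpha_\theta\Delta)=(\alpha_\theta,\Delta)$. If $\theta$ is ramified, its residue is the inverse of the value in (ii). Otherwise its residue is $\alpha_\theta(\theta)^{n_\theta}$, and for $n_\theta>0$ the element $\alpha_\theta(\theta)$ is a square exactly when $\theta$ is split.

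By Proposition \ref{prop:conics}, conditions (i) and (ii) thus say that the class of $\cQ$ comes from some $\beta\in\Br k$. Such a $\beta$ vanishes over $k(x)(\cQ)=k(T)(\cC)$. The maps $\Br k\to\Br k(T)\to\Br k(T)(\cC)$ are injective by Proposition \ref{prop:picJ}, because $\PP^1$ and $\cC$ have rational points. Hence the conditions hold if and only if the class is zero.
\end{proof}

\subsection{The height pairing}

We return to arbitrary $d$. Heights are computed over $\kb$, so we assume here that $k=\kb$. For split $\theta$, let $P_\theta\in J(k(T))\otimes\QQ$ be the class of $L_\theta-\frac12G$. This agrees with (\ref{eq:points}) when $d$ is odd. These classes span $J(k(T))\otimes\QQ$ by Theorem \ref{thm:pic}.

For split $t$ and $\theta$, let $m_{t\theta}$ be the coefficient of $L_\theta$ in $\lambda(2E_t)$, with respect to the generators of Lemma \ref{lem:vertical}. Equation \ref{eq:tangent} with $R=E_t$ gives $m_{t\theta}=\pm\ord_\theta(\Delta/h^2)$, with the plus sign when $L^\psi_\theta=L_\theta$.

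\begin{thm}\label{thm:height}
For split points $\theta$ and $\xi$ of the $x$-line,
\[
\langle P_\theta,P_\xi\rangle=\frac{\mathbf 1_{\theta=\xi}}{n_\theta}-\frac1{n_\theta n_\xi}\sum_{t\text{ split}}\frac{m_{t\theta}\,m_{t\xi}}{\sum_{\zeta\text{ split}}m_{t\zeta}^2/n_\zeta}.
\]
\end{thm}

\begin{proof}
Let $H$ be the $(-1)$-eigenspace of $\iota$ on $\Cl(Y)\otimes\QQ$. As $\iota$ acts trivially on $\Pic(\cQ)$, Lemma \ref{lem:vertical} shows that the classes $e_\theta=\frac12(L_\theta-\iota L_\theta)$, for split $\theta$, form a basis of $H$. They are pairwise orthogonal, being supported on different fibers. From $L_\theta\cdot G=0$ we get $e_\theta^2=-L_\theta\cdot\iota L_\theta$.

The curves $L_\theta$ and $\iota L_\theta$ meet at a single point. Choose coordinates in which $\theta\ne\infty$ and $A(\theta)\ne0$. Then $Y$ is locally
\[
y^2-A\bigl(T+\tfrac{B}{2A}\bigr)^2=-\tfrac{\Delta}{4A}.
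\]
In the completed local ring this takes the form $z_1z_2=(x-\theta)^{n_\theta}$. Here $z_1$ has divisor $n_\theta L_\theta$ and restricts to a uniformizer on $\iota L_\theta$. Hence $-e_\theta^2=1/n_\theta$.

For split $t$, put $\rho_t=\lambda(2E_t)=\iota E_t-E_t$. This class lies in $H$, so $\rho_t=\sum_\theta m_{t\theta}e_\theta$. The $\rho_t$ are nonzero by Lemma \ref{lem:vertical}, and are pairwise orthogonal. Moreover, $H$ is orthogonal to all $\iota$-invariant classes. Thus an element of $H$ which is orthogonal to the $\rho_t$ is orthogonal to every fiber component of $\pi$. The extension of $P_\theta$ which computes heights is therefore
\[
e_\theta-\sum_t\frac{e_\theta\cdot\rho_t}{\rho_t^2}\,\rho_t.
\]
Substituting $-e_\theta\cdot\rho_t=m_{t\theta}/n_\theta$ and $-\rho_t^2=\sum_\zeta m_{t\zeta}^2/n_\zeta$ gives the formula.
\end{proof}

\section{Computations of the group}\label{sec:comp}

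In this section $k$ has characteristic $0$.

\subsection{Families with positive defect}

\begin{example}
Let $d$ be odd and $a_d$ constant. By Lemma \ref{lem:two}, only $t=\infty$ can be split. So $r_k=\delta_k-1$ if $A$ is a nonzero square in $k[x]$, and $r_k=\delta_k$ otherwise. For $d=3$, $a_3=1$ and $k=\QQ$, this is the case treated in \cite{BBD}.
\end{example}

\begin{example}
Let $f=\alpha T^2+x^{2g+1}T+\beta$, with $\alpha,\beta\in k^\times$. Then $\Df=2$, while $\Df_k$ counts how many of $\alpha,\beta$ are squares in $k$. Over a number field, all three values allowed by (\ref{eq:bounds}) therefore occur.

In the family with $\Df=2$ of \cite[Example 6.9]{ZM}, both $A$ and $C$ are squares of monic linear polynomials over $k$. Its rank, which is not determined there, is $\delta_k-2$.
\end{example}

\begin{example}
For even $d$ the defect can exceed $2$. Let $f=T(x^4+1)+2(T^2-1)x^2$ over $\kb$. The split values of $t$ are $0$, $\infty$ and the four roots of $t^2-1=\pm t$. Since $\Delta=x^8+18x^4+1$ has eight simple roots, the rank is $8-6=2$.
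\end{example}

\subsection{Families with squarefree discriminant}

\begin{prop}\label{prop:sqfree}
Let $d$ be odd, let $\Delta\in k[x]$ be squarefree and nonconstant, and let $\Df_k=0$. If some zero of $\Delta$ is inert, then the $P_\theta$ form a $\ZZ$-basis of $J(k(T))$. Otherwise $J(k(T))$ is free, and is generated by the $P_\theta$ and half of their sum.
\end{prop}

\begin{proof}
A ramified $\theta\ne\infty$ would be a multiple zero of $\Delta$, and a ramified $t$ would make $\Delta$ a square over $\kb$. Thus $\cT=\emptyset$, and there are no relations between the $P_\theta$. The result follows from Theorem \ref{thm:odd} and Proposition \ref{prop:soluble}.
\end{proof}

We next determine the rank throughout the families of \cite{ALM} and \cite{HKLLM}.

\begin{prop}\label{prop:ALM}
Let $d$ be odd and $f=x^dT^2+2b(x)T+C(x)$, with $\deg b,\deg C\le d$. Suppose that $\Delta$ has $2d$ distinct roots $u_1^{-2},\dots,u_{2d}^{-2}$, with $u_i\in k^\times$. Let $N$ be the number of vectors $(\epsilon_i)\in\{\pm1\}^{2d}$, up to overall sign, such that
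\[
\sum_i\epsilon_iu_i^{\,j}=0\qquad\text{for }j=1,3,\dots,d-2.
\]
Then $r_k=2d-N$. If $N>0$, the $P_\theta$ generate $J(k(T))$. If $N=0$, they are orthonormal, and $J(k(T))$ is the lattice $\ZZ^{2d}+\ZZ(\frac12,\dots,\frac12)$.
\end{prop}

\begin{proof}
Each root of $\Delta$ is split, so $\delta_k=2d$. The point $t=\infty$ is inert, even over $\kb$. For $t\in\kb$ we have $x^df(x,t)=(b+tx^d)^2-\Delta/4$. Hence $f(x,t)=w(x)^2$ if and only if the polynomial
\begin{equation}\label{eq:Pi}
\Pi(z)=b(z^2)+tz^{2d}+z^dw(z^2)
\end{equation}
satisfies $\Pi(z)\Pi(-z)=\Delta(z^2)/4$. The solutions of the last equation with $\Pi(0)=b(0)$ are the products $b(0)\prod_i(1+\epsilon_iu_iz)$.

Such a product has the form (\ref{eq:Pi}) if and only if $\Pi(z)\equiv\Pi(-z)\bmod z^d$. Indeed, suppose that this congruence holds, and let $p(z^2)$ be the even part of $\Pi$. Then $p^2\equiv b^2\bmod x^d$ and $p(0)=b(0)\ne0$, so $p=b+tx^d$ with $t\in k$. Taking logarithms, the congruence becomes the vanishing of the stated power sums.

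Changing all signs replaces $w$ by $-w$, and $w\ne0$ because $\Delta$ is not a square. Thus $\cT$ consists of $N$ split rational points, over $k$ as well as over $\kb$. We conclude by Theorems \ref{thm:rank}, \ref{thm:odd} and \ref{thm:height} and Proposition \ref{prop:sqfree}.
\end{proof}

\begin{example}
Take $d=3$, $(u_i)=(1,2,3,4,5,7)$ and
\[
b=x^3+507x^2-52x+1,\qquad C=x^{-3}\Bigl(b^2-\prod_i(1-u_i^2x)\Bigr)\in\ZZ[x].
\]
The equalities $7+4=1+2+3+5$ and $7+1+3=2+4+5$ give $N=2$. Correspondingly, $f(x,839)=(1378x-82)^2$ and $f(x,-841)=(442x-58)^2$. The rank is $4$, although the roots of $\Delta$ are six distinct nonzero rational squares. So the conclusion $r_k=6$ of \cite[Proposition 6.4]{ZM} requires the additional hypothesis $N=0$.
\end{example}

\subsection{Torsion}

The following bound is classical for $g=1$; see \cite{OS}.

\begin{prop}
Let $d=2g+1$. The torsion subgroup of $J(k(T))$ has order at most $9$ if $g=1$, at most $36$ if $g=2$, and at most $2^{2g+1}$ if $g\ge3$. For $k=\kb$, the bound is attained in every genus.
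\end{prop}

\begin{proof}
We may assume that $k=\kb$. Let $\nu$ be the number of ramified points $\theta\ne\infty$, and put $s=2g+1-\nu$. Since $n_\theta\ge2$ at all $\nu+1$ ramified points, the sum of the $n_\theta$ over split points is at most $2s$.

We have $V_0=\ZZ^{\delta_k}\oplus(\ZZ/2)^\nu$. Let $\Lambda\subset\ZZ^{\delta_k}$ be generated by the projections of relations 2 and 3 of Theorem \ref{thm:odd}. It has rank $\Df$. Let $\tau$ be the order of the torsion of $\ZZ^{\delta_k}/\Lambda$. The torsion of $J(k(T))$ has order at most $2^\nu\tau$ if $\cT\ne\emptyset$, and at most $2^{\nu+1}$ if $\cT=\emptyset$.

Suppose that $\Df=0$. Then $\tau=1$. If $\nu=2g+1$, then $f$ is a polynomial in $x$ times a polynomial in $T$, so $\cT\ne\emptyset$. Hence the order is at most $2^{2g+1}$.

Suppose that $\Df>0$. For split $t$, the form $\sqrt{F_t}$ has degree $g+1$ and vanishes at every ramified $\theta$. So $\nu\le g$ and $s\ge2$. The vector $m_t=(m_{t\theta})_\theta\in\Lambda$ is nonzero, with $|m_{t\theta}|\le n_\theta$. If $\Df=1$, this gives $\tau\le2s\le s^2$. If $\Df=2$, then $\Lambda$ has basis $m_t$, $\frac12(m_t+m_{t'})$. Its $2\times2$ minors have absolute value at most $n_\theta n_\xi\le s^2$, so again $\tau\le s^2$.

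The maximum of $2^\nu(2g+1-\nu)^2$ over $0\le\nu\le g$ is $9$ for $g=1$, and $2^g(g+1)^2$ for $g\ge2$. The latter is $36$ for $g=2$, and is at most $2^{2g+1}$ for $g\ge3$. This proves the bounds.

For sharpness, first take $f=\gamma(x)(T^2+x)$, with $\gamma$ squarefree of degree $2g$ and $\gamma(0)=0$. Then $\delta_k=0$, $\nu=2g$ and $\cT=\emptyset$, and $\cQ$ has a point by Proposition \ref{prop:soluble}. The group has order $2^{2g+1}$.

Next, for $0\le\nu\le g$, factor $x^s-(x-1)^s=4\gamma\gamma_1\gamma_2$ with $\deg\gamma=\nu$ and $\deg\gamma_i=g-\nu$, and take
\[
f=\gamma^2(\gamma_1T+\gamma_2)^2-T\gamma x^s.
\]
Then $\Delta=\gamma^2x^s(x-1)^s$ and $\cT=\{0,\infty\}$. The roots of $\gamma$ are ramified, and $\theta=0,1$ are split. Relations 2 and 3 read $sP_0\pm sP_1=0$ and $sP_0+\sum_{\gamma(\theta)=0}P_\theta=0$. The group therefore has order $2^\nu s^2$. This is $9$ for $(g,\nu)=(1,0)$ and $36$ for $(g,\nu)=(2,2)$.
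\end{proof}

\begin{thebibliography}{HKLLM19}

\bibitem[ALM07]{ALM} S.~Arms, \'A.~Lozano-Robledo and S.~J. Miller, \emph{Constructing one-parameter families of elliptic curves with moderate rank}, J. Number Theory \textbf{123} (2007), 388--402.

\bibitem[BBD21]{BBD} F.~Battistoni, S.~Bettin and C.~Delaunay, \emph{Ranks of elliptic curves over $\QQ(T)$ of small degree in $T$}, arXiv:2109.00738.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CIMP26]{CIMP} L.~Chen, J.~Im, S.~J. Miller and D.~Pradhan, \emph{On the existence of hyperelliptic curves over $\QQ(T)$ with certain Jacobian ranks}, arXiv:2608.13623.

\bibitem[GS06]{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[HKLLM19]{HKLLM} T.~Hammonds, S.~Kim, B.~Logsdon, \'A.~Lozano-Robledo and S.~J. Miller, \emph{Rank and bias in families of hyperelliptic curves via Nagao's conjecture}, arXiv:1906.09407.

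\bibitem[KM17]{KM} J.~Koll\'ar and M.~Mella, \emph{Quadratic families of elliptic curves and unirationality of degree 1 conic bundles}, Amer. J. Math. \textbf{139} (2017), 915--936.

\bibitem[Mum61]{Mumford} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem[OS91]{OS} K.~Oguiso and T.~Shioda, \emph{The Mordell--Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Pauli \textbf{40} (1991), 83--99.

\bibitem[RS98]{RS} M.~Rosen and J.~H. Silverman, \emph{On the rank of an elliptic surface}, Invent. Math. \textbf{133} (1998), 43--67.

\bibitem[Sad22]{Sadek} M.~Sadek, \emph{Rational points on quadratic elliptic surfaces}, arXiv:2207.00114.

\bibitem[SS94]{SS} M.-H. Saito and K.~Sakakibara, \emph{On Mordell--Weil lattices of higher genus fibrations on rational surfaces}, J. Math. Kyoto Univ. \textbf{34} (1994), 859--871.

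\bibitem[Shi99]{Shioda} T.~Shioda, \emph{Mordell--Weil lattices for higher genus fibration over a curve}, New trends in algebraic geometry (Warwick, 1996), Cambridge University Press, 1999, 359--373.

\bibitem[Ulm13]{Ulmer} D.~Ulmer, \emph{On Mordell--Weil groups of Jacobians over function fields}, J. Inst. Math. Jussieu \textbf{12} (2013), 1--29.

\bibitem[ZM24]{ZM} F.~Zingali Meira, \emph{Conic bundles and Mordell--Weil ranks of elliptic surfaces}, arXiv:2410.12066, version of October 2024.

\end{thebibliography}

\end{document}
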